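\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Noise Stability on the Hypercube: The Most Informative $k$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be uniform on the hypercube and let $Y$ be its image under a binary symmetric channel with crossover probability $p$. The Courtade--Kumar conjecture, now a theorem, says that no one-bit function of $X$ is more informative about $Y$ than a coordinate. We find the threshold for the $k$-bit problem at low noise. With $L=\log_2(1/p)\to\infty$, keeping $k$ coordinates is exactly optimal in every dimension if $k\le(1-o(1))L\log_2L$, and is not optimal if $k\ge(1+o(1))L\log_2L$. The proof extends Yu's one-sided Shannon stability inequality, at low noise, from balanced sets to sets of small measure, where subcubes are the only extremizers. We also disprove the conjectured optimality of projections for seven bits, and we prove the one-sided $1/2$-stability conjecture at low noise for every order $\alpha>1/2$.
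\end{abstract}

\section{Introduction}\label{sec:intro}
Fix $0<p<1/2$ and put $\bar p=1-p$ and $\rho=1-2p$. Let $X$ be uniform on $\{0,1\}^n$, and let $Y$ be the sum modulo two of $X$ and an independent vector of i.i.d.\ Bernoulli$(p)$ bits. The noise operator is $T_\rho f(y)=\E[f(X)\mid Y=y]$. Logarithms are binary, and
\[
 \phi(x)=-x\log x,\qquad h(x)=\phi(x)+\phi(1-x),\qquad h_p=h(p).
\]

How much information about $Y$ can be stored in $k$ bits computed from $X$? Define
\[
 I_k(p)=\sup_{n}\ \max_{F:\{0,1\}^n\to\{0,1\}^k} I(F(X);Y).
\]
The projection onto $k$ coordinates attains $k(1-h_p)$. Appending a fresh coordinate gives $I_{k+1}(p)\ge I_k(p)+1-h_p$. Hence projections are optimal precisely for $k$ up to the critical value
\[
 k^*(p)=\sup\{k: I_k(p)=k(1-h_p)\}.
\]
The Courtade--Kumar conjecture \cite{CK} is the statement $k^*(p)\ge1$. Chandar and Tchamkerten \cite{CT} observed that $k^*(p)$ is finite. The following prediction concerns small $k$.

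\begin{conjecture}[Multibit conjecture {\cite[Conjecture 13]{MB}}]\label{conj:MB}
Coordinate projections are optimal for $2\le k\le7$.
\end{conjecture}

The multibit problem is governed by one-sided noise stability. For a set $A\subseteq\{0,1\}^n$ put
\[
 E(A)=\E\,\phi(T_\rho\one_A),
\]
which is the negative of the one-sided Shannon stability of $A$. If $F$ has fibres $A_j$, then
\begin{equation}\label{eq:fibres}
 H(F(X)\mid Y)=\sum_jE(A_j).
\end{equation}
Yu \cite{Yu78} proved that half-cubes minimize $E$ among sets of measure $1/2$. He deduced this from the range $\alpha\ge7/8$ of the next conjecture.

\begin{conjecture}[$1/2$-stability conjecture {\cite[Conjecture 1]{Yu78}}]\label{conj:Yu}
If $A$ has measure $1/2$ and $1/2\le\alpha<1$, then
\begin{equation}\label{eq:alpha}
 \E(T_\rho\one_A)^\alpha\ge\frac{p^\alpha+\bar p^\alpha}{2}.
\end{equation}
\end{conjecture}

By \eqref{eq:fibres}, the $k$-bit problem calls for an analogue of Yu's entropy inequality at measures near $2^{-k}$.

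\subsection{Main results and proof strategy}
Throughout the paper,
\[
 L=\log\frac1p,\qquad \kappa=L(\log L-3\log\log L).
\]

\begin{theorem}[Most informative $k$ bits]\label{thm:main}
There is an absolute constant $p_0>0$ such that the following holds for $0<p\le p_0$.
\begin{enumerate}
\item[(i)] If $1\le k\le\kappa$, then for every $n$ and every $F:\{0,1\}^n\to\{0,1\}^k$,
\begin{equation}\label{eq:main}
 I(F(X);Y)\le k(1-h_p).
\end{equation}
Equality holds exactly when every fibre of $F$ is a subcube of codimension $k$.
\item[(ii)] If $k\ge L(\log L+2\log\log L)$, then \eqref{eq:main} fails for some $n$ and $F$.
\end{enumerate}
In particular, $k^*(p)=L\log L+O(L\log\log L)$ as $p\to0$.
\end{theorem}

Thus, for every $k$, the $k$-bit Courtade--Kumar inequality holds on an interval of noise levels that does not depend on the dimension. For single sets the statement is as follows.

\begin{theorem}[One-sided Shannon stability]\label{thm:sets}
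Let $0<p\le p_0$. Every $A\subseteq\{0,1\}^n$ of measure $\mu\ge2^{-\kappa}$ satisfies
\begin{equation}\label{eq:sets}
 \E[T_\rho\one_A\log T_\rho\one_A]\le h_p\,\mu\log\mu,
\end{equation}
with equality exactly for subcubes. The inequality fails for some set of measure at least $2^{-L(\log L+2\log\log L)}$.
\end{theorem}

At high noise the picture is different, and Conjecture~\ref{conj:MB} is false as stated.

\begin{theorem}[Seven bits]\label{thm:seven}
There is $F:\{0,1\}^{14}\to\{0,1\}^7$ such that $I(F(X);Y)>7(1-h_p)$ for all $p<1/2$ sufficiently close to $1/2$.
\end{theorem}

The method of Theorem~\ref{thm:main} also reaches every noncritical order in Conjecture~\ref{conj:Yu}.

\begin{theorem}[Orders above $1/2$]\label{thm:alpha}
For each $1/2<\alpha<1$ there is $p_\alpha>0$ such that \eqref{eq:alpha} holds for all $p\le p_\alpha$, all $n$ and all sets of measure $1/2$. Equality holds only for half-cubes.
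\end{theorem}

The proof of Theorem~\ref{thm:main}(i) has two parts. First, a counterexample of least dimension to a suitable strengthening of \eqref{eq:sets} has at most $L^{12}$ coordinates. Second, in such dimensions $E(A)$ is controlled by two competing quantities. Each boundary edge of $A$ costs about $pL$, while a point outside $A$ that receives $d$ boundary edges returns about $pd\log d$. We prove an asymptotically sharp isoperimetric inequality that bounds the total return by the excess of the edge boundary over Harper's bound. The extremal example is the Hamming ball of radius one, which also gives Theorem~\ref{thm:main}(ii).

These results leave Conjecture~\ref{conj:Yu} open at $\alpha=1/2$ and away from low noise. They do not decide \eqref{eq:main} for $2\le k\le6$ at all noise levels. The constant $p_0$ is effective, but the value given by the proof is extremely small.

\subsection{Motivations and related works}
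The one-bit problem was settled in 2026 by several groups \cite{Chen,KT,MB,KS,OpenAI2}. Its Hellinger strengthening was proved in \cite{OpenAI}. Building on that work, Yu \cite{Yu78} obtained the one-sided inequality of order $7/8$ and the conjecture of Li and M\'edard \cite{LM}. The symmetric version of Conjecture~\ref{conj:Yu} was proved in \cite{CWY,JMW}. In all these inequalities the extremizer is a single coordinate.

For several output bits, Chandar and Tchamkerten \cite{CT} showed that quantizing to a good code beats projection when $k$ is large; see also \cite{MB}. Kindler, O'Donnell and Witmer \cite{KOW} showed that Hamming balls can be more informative than subcubes of the same small measure. We know of no earlier proof of \eqref{eq:main} for all functions in all dimensions, for any $k\ge2$ and any $0<p<1/2$.

In a fixed dimension, the limit $p\to0$ leads to the edge-isoperimetric inequality \cite{Harper}. This gives a range of $p$ that shrinks with $n$, as in the one-bit result of \cite{OSW}. The difficulty is to remove the dependence on $n$, and then to find the correct dependence on $k$.

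Our induction belongs to the tradition of two-point arguments in cube isoperimetry \cite{KP,DIRX}. Two devices in Section~\ref{sec:reduction} appear in the induction of Chen, Watanabe and Yu \cite[Proposition 1]{CWY}. One is to split along a coordinate of least influence. The other is to correct the difference of the two sections by a multiple of the kernel before applying Cauchy--Schwarz. Here they serve to bound the dimension of a counterexample. Only Theorem~\ref{thm:alpha} uses a computer-assisted input, namely the isoperimetric theorem of \cite{DIRX}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:low} treats dimensions up to $L^{12}$, and Section~\ref{sec:reduction} reduces the problem to that range. Section~\ref{sec:completion} proves the four theorems. Three auxiliary lemmas are proved in the appendices.

\section{Notation and preliminary facts}\label{sec:prelim}
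Put $c=1/\ln2$, so that $\phi''(x)=-c/x$. For small $p$ we have $pL\le h_p\le p(L+2)\le2pL$. Write $\mu(A)=2^{-n}|A|$ and $t(A)=\log(1/\mu(A))$. Subcubes are nonempty by convention, and a direct calculation gives
\begin{equation}\label{eq:subcube}
 E(A)=h_p\,\mu(A)\,t(A)\qquad\text{for every subcube }A.
\end{equation}
For $a,b\ge0$ define
\[
 m(a,b)=\phi(a)+\phi(b)-\phi(a+b).
\]
This function is symmetric and homogeneous of degree one. Since $\partial_bm(a,b)=\log(1+a/b)$, it is nondecreasing and concave in each variable. Moreover,
\begin{equation}\label{eq:m}
 m(a,0)=0,\qquad m(1,1)=2,\qquad m(a,b)\le a\Bigl(2+\log\frac{a+b}{a}\Bigr).
\end{equation}

\paragraph{Boundary functionals.}
Let $e(A)$ be the number of edges inside $A$, and let $d_A(y)$ be the number of neighbors of $y$ in $A$. Set
\begin{gather*}
 \partial(A)=\sum_{y\notin A}d_A(y),\qquad
 G(A)=\sum_{y\notin A}d_A(y)\log d_A(y),\\
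 \Delta(A)=|A|\log|A|-2e(A)=\partial(A)-|A|\,t(A).
\end{gather*}
All three vanish on the empty set. By the edge-isoperimetric inequality, $\Delta(A)\ge0$, with equality only for the empty set and for subcubes.

\paragraph{Sections of an increasing set.}
Let $A$ be nonempty and increasing, and let $A_0\subseteq A_1\subseteq\{0,1\}^{n-1}$ be its sections in one coordinate. Put
\[
 D=A_1\setminus A_0,\qquad q=\frac{|A_0|}{|A|}\le\frac12,\qquad
 S=|A|\bigl(h(q)-2q\bigr),\qquad \Theta=\sum_{y\in D}m(1,d_{A_0}(y)).
\]
Counting the edges in the chosen direction gives
\begin{equation}\label{eq:recursions}
\begin{aligned}
 \partial(A)&=\partial(A_0)+\partial(A_1)+|D|,\\
 \Delta(A)&=\Delta(A_0)+\Delta(A_1)+S,\\
 G(A)&=G(A_0)+G(A_1)+\Theta.
\end{aligned}
\end{equation}
On $[0,1/2]$ we have $\phi(1-q)\ge q$ and $h(q)\ge4q(1-q)$. These give, respectively,
\begin{equation}\label{eq:S}
 S\ge|A_0|\log\frac1{2q},\qquad S\ge2q|D|\ge\frac23\min\{|A_0|,|D|\}.
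\end{equation}
On $\{0,1\}^{n-1}$ let $u=T_\rho\one_{A_1}$, $v=T_\rho\one_{A_0}$ and $w=u-v=T_\rho\one_D$. The two sections of $T_\rho\one_A$ are $v+\bar pw$ and $v+pw$. Therefore
\begin{equation}\label{eq:Gamma}
 2E(A)=E(A_0)+E(A_1)+\E\Gamma,\qquad
 \Gamma=\phi(v+\bar pw)+\phi(v+pw)-\phi(u)-\phi(v).
\end{equation}

\paragraph{Coordinate sorting \cite{CK}.}
Replace the two sections of a set $A$ by their intersection and union, in each coordinate in turn. The result is an increasing set $A^\uparrow$ of the same size. For every continuous strictly concave $\psi$,
\begin{equation}\label{eq:sorting}
 \E\psi(T_\rho\one_A)\ge\E\psi(T_\rho\one_{A^\uparrow}),
 \quad\text{with equality only if $A$ is a translate of $A^\uparrow$.}
\end{equation}
To see this, let $f_0,f_1$ be the indicators of the sections. One step preserves $z=T_\rho(f_0+f_1)/2$ and replaces $r=|T_\rho(f_1-f_0)|/2$ by $T_\rho|f_1-f_0|/2\ge r$. The sum $\psi(z+\rho r)+\psi(z-\rho r)$ is strictly decreasing in $r$. The new value of $r$ is strictly larger unless the sections are nested, and in that case the step is the identity or a reflection.

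\paragraph{Entropy inequalities.}
For a nonempty set with $\mu=\mu(A)$ and $t=t(A)$,
\begin{equation}\label{eq:output}
 H(Y\mid X\in A)=n-t+E(A)/\mu.
\end{equation}
The channel contracts relative entropy from the uniform law by the factor $\rho^2$ \cite{AG}. By \eqref{eq:output}, this reads
\begin{equation}\label{eq:sdpi}
 E(A)\ge4p\bar p\,\mu t.
\end{equation}
We also use Han's inequality $\sum_iH(Z_i\mid (Z_j)_{j\ne i})\le H(Z)$, which follows from the chain rule.

\section{The low-dimensional theorem}\label{sec:low}

\subsection{An isoperimetric inequality for overlapping boundary edges}
Keep the notation for sections. Write $\Delta_i=\Delta(A_i)$, and let $\omega=\sum_{y\in D}d_{A_0}(y)$ be the number of edges between $A_0$ and $D$. The first lemma shows that many such edges force a large isoperimetric excess.

\begin{lemma}[Edges leaving a subset]\label{lem:han}
For every $M\ge1$,
\[
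 (\log M-1)\,\omega\le\Delta_1+M\bigl(\Delta_0+|A|h(q)\bigr).
\]
\end{lemma}
\begin{proof}
Let $g=\one_{A_1}+M\one_{A_0}$, with total mass $N=|A_1|+M|A_0|$. Han's inequality for the law $g/N$ says
\[
 \sum_{\text{edges }xy}m(g(x),g(y))\le N\log N-\sum_xg(x)\log g(x).
\]
The left side equals $2e(A_1)+2Me(A_0)+(m(1,M+1)-2)\omega$, and $m(1,M+1)\ge\log M+1$. Since $\sum g\log g\ge M|A_0|\log M$, the right side is at most
\[
 |A_1|\log|A_1|+M|A_0|\log|A_0|+m(|A_1|,M|A_0|).
\]
Finally, $m(|A_1|,M|A_0|)\le M\,m(|A_1|,|A_0|)=M|A|h(q)$.
\end{proof}

\begin{proposition}[Overlap inequality]\label{prop:overlap}
Let $\ell\ge2$ and $\lambda\ge2+\log n$ be real numbers. Every nonempty increasing set $A\subseteq\{0,1\}^n$ satisfies
\[
 G(A)\le\Lambda(t(A))\,\Delta(A),\qquad\text{where}\quad
 \Lambda(t)=\frac{t}{\ell-1}+3\cdot2^\ell\lambda.
\]
\end{proposition}

For the ball of radius one, $G=n(n-1)$ and $\Delta=(n+1)\log(n+1)-2n$, so $G/\Delta\sim t/\log t$. The proposition matches this with $\ell=\log n-3\log\log n$.

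\begin{proof}
We induct on $n$, keeping $\ell$ and $\lambda$ fixed. For $n=1$ we have $G=0$. Let $n\ge2$, split along any coordinate, and put $t=t(A)$. Since $t(A_1)=t-\log(2-2q)$, induction gives
\begin{equation}\label{eq:G1}
 G(A_1)\le\Lambda(t)\Delta_1-\frac{\log(2-2q)}{\ell-1}\Delta_1\le\Lambda(t)\Delta_1.
\end{equation}
This settles the case $A_0=\emptyset$. Otherwise $t(A_0)=t+\log\frac1{2q}$, so \eqref{eq:S} gives
\begin{equation}\label{eq:omega}
 \omega\le\partial(A_0)\le|A_0|t+S+\Delta_0.
\end{equation}
For integers $0\le d\le n-1$, concavity and \eqref{eq:m} give $m(1,d)\le\min\{2d,\lambda\}$. Hence
\begin{equation}\label{eq:Theta}
 \Theta\le2\omega,\qquad \Theta\le\lambda|D|.
\end{equation}
By \eqref{eq:recursions}, we must show that $G(A_0)+G(A_1)+\Theta\le\Lambda(t)(\Delta_0+\Delta_1+S)$.

\emph{Case 1: $\Delta_0\ge\ell\lambda|A_0|$.}
Use the trivial bound $G(A_0)\le(\lambda-2)\partial(A_0)$ together with \eqref{eq:omega} and \eqref{eq:Theta}:
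\[
 G(A_0)+\Theta\le\lambda\,\partial(A_0)
 \le\Bigl(\frac t\ell+\lambda\Bigr)\Delta_0+\lambda S\le\Lambda(t)(\Delta_0+S).
\]
Adding \eqref{eq:G1} finishes this case.

From now on $\Delta_0<\ell\lambda|A_0|$. Induction and \eqref{eq:S} give
\begin{equation}\label{eq:G0}
 G(A_0)\le\Lambda(t)\Delta_0+\frac{\Delta_0}{\ell-1}\log\frac1{2q}
 \le\Lambda(t)\Delta_0+2\lambda S.
\end{equation}

\emph{Case 2: $2q\ge2^{-\ell}$.}
By \eqref{eq:S} and \eqref{eq:Theta}, $\Theta\le2^\ell\lambda S$. Add this to \eqref{eq:G1} and \eqref{eq:G0}.

\emph{Case 3: $2q<2^{-\ell}$.}
Now \eqref{eq:S} gives $|A_0|\le S/\ell$. Consequently $\Delta_0\le\lambda S$ and $|A|h(q)=S+2|A_0|\le2S$. We obtain two bounds on $\omega$, the first from \eqref{eq:omega} and the second from Lemma~\ref{lem:han} with $M=2^{\ell+1}$:
\[
 \omega\le\Bigl(\frac t\ell+1+\lambda\Bigr)S,\qquad
 \omega\le\frac{\Delta_1+2^{\ell+1}(\lambda+2)S}{\ell}\le\frac{\Delta_1}\ell+2^{\ell+1}\lambda S.
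\]
Their sum bounds $\Theta$, by \eqref{eq:Theta}. Also $\log(2-2q)\ge1-2q\ge1-1/\ell$, so \eqref{eq:G1} gives $G(A_1)\le\Lambda(t)\Delta_1-\Delta_1/\ell$. The two terms $\Delta_1/\ell$ cancel, and with \eqref{eq:G0} we get
\[
 G(A)\le\Lambda(t)(\Delta_0+\Delta_1)+\Bigl(\frac t\ell+1+3\lambda+2^{\ell+1}\lambda\Bigr)S.
\]
The last bracket is at most $\Lambda(t)$, because $1+3\lambda\le2^\ell\lambda$.
\end{proof}

\subsection{From the boundary to the entropy}
A set in dimension $L^{12}$ can be far closer to a subcube than any fixed power of $p$. A Taylor expansion with an absolute error would therefore not suffice. In the following lemma, proved in Appendix~\ref{app:expansion}, the error is proportional to $\Delta(A)$.

\begin{lemma}[Expansion with relative error]\label{lem:expansion}
If $n^3pL\le1/11$, every increasing set $A\subseteq\{0,1\}^n$ satisfies
\[
 2^nE(A)\ge h_p\,\partial(A)-pG(A)-p\Delta(A).
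\]
\end{lemma}

\begin{proposition}[Low dimensions]\label{prop:low}
Let $p$ be sufficiently small and $n\le L^{12}$. If $A\subseteq\{0,1\}^n$ is nonempty, increasing and not a subcube, then
\[
 E(A)>h_p\,\mu(A)\min\{t(A),\kappa+2\}.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:expansion} applies because $p=2^{-L}$. Put $t=t(A)$, $\lambda=2+12\log L$ and $\ell=\log L-\frac52\log\log L$.

Suppose first that $t\le\kappa+L$. For large $L$ we have $\kappa+L\le L(\ell-2)$, so
\[
 \Lambda(t)\le L-\frac{L}{\log L}+O\Bigl(\frac{L}{(\log L)^{3/2}}\Bigr)\le L-2.
\]
Proposition~\ref{prop:overlap}, Lemma~\ref{lem:expansion} and $h_p\ge pL$ now give
\[
 2^nE(A)\ge h_p|A|t+\bigl(h_p-p(L-1)\bigr)\Delta(A)>h_p|A|t.
\]
If $t>\kappa+L$, use instead $G(A)+\Delta(A)\le\lambda\,\partial(A)$ and $\partial(A)\ge|A|t$:
\[
 2^nE(A)\ge h_p\Bigl(1-\frac\lambda L\Bigr)|A|(\kappa+L)>h_p|A|(\kappa+2).
\]
The last step holds because $\lambda(\kappa+L)/L=O(\log^2L)$.
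\end{proof}

\section{Reduction to low dimension}\label{sec:reduction}
Inequality \eqref{eq:sets} fails for very small sets, so it cannot be used directly as an induction hypothesis. For real $k\ge0$ we use the parabola
\[
 B_k(\mu)=\mu\,(k+c-c2^k\mu).
\]
Since $\log x\le c(x-1)$, it satisfies
\begin{equation}\label{eq:parabola}
 B_k(\mu)\le\mu\min\Bigl\{\log\frac1\mu,\ k+c\Bigr\},\qquad B_k(2^{-k})=k2^{-k}.
\end{equation}

\begin{proposition}[All sets in all dimensions]\label{prop:profile}
Let $p$ be sufficiently small and $0\le k\le\kappa$. Then $E(A)\ge h_pB_k(\mu(A))$ for every set $A$ in every dimension. The inequality is strict unless $A$ is empty or a subcube.
\end{proposition}
\begin{proof}
The empty set and the subcubes satisfy the inequality, by \eqref{eq:subcube} and \eqref{eq:parabola}. Suppose that some other set $A$, of measure $\mu$, has $E(A)\le h_pB_k(\mu)$. Choose one of least dimension $n$.

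We may take $A$ increasing. Indeed, if $A^\uparrow$ were a subcube, equality would hold in \eqref{eq:sorting} and $A$ would be a subcube too. By minimality, $A$ depends on every coordinate, and its sections satisfy the inequality. By Proposition~\ref{prop:low} and \eqref{eq:parabola}, $n>L^{12}$.

Put $K=k+c\le L^2$. From $0\le E(A)\le h_pB_k(\mu)$ we get
\begin{equation}\label{eq:apriori}
 c2^k\mu\le K,\qquad E(A)\le h_pK\mu\le2pL^3\mu.
\end{equation}

\emph{Step 1: a coordinate of small influence.}
By \eqref{eq:sdpi} and \eqref{eq:apriori}, $t(A)\le L^3$. Let the sections in coordinate $i$ have measures $\mu(1\pm\theta_i)$, where $\theta_i>0$. Subadditivity of entropy and Pinsker's inequality give the level-one bound
\[
 t(A)\ge\sum_i\Bigl[1-h\Bigl(\frac{1+\theta_i}2\Bigr)\Bigr]\ge\frac12\sum_i\theta_i^2.
\]
Hence some coordinate has $\theta=\theta_i\le L^{-4}$. Split along it and put $\delta=\theta\mu$. Then $\E w=2\delta>0$.

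\emph{Step 2: both sections are nearly tight.}
The three quantities
\[
 \E\Gamma,\qquad E(A_1)-h_pB_k(\mu+\delta),\qquad E(A_0)-h_pB_k(\mu-\delta)
\]
are nonnegative. By \eqref{eq:Gamma} and \eqref{eq:apriori}, their sum is at most $2h_pc2^k\delta^2\le2h_pK\theta\delta$. Also
\[
 B_k(\mu+\delta)-B_k(\mu-\delta)=2\delta(K-2c2^k\mu)\ge-2K\delta.
\]
Therefore
\begin{equation}\label{eq:tight}
 E(A_1)-E(A_0)\ge-4h_pK\delta.
\end{equation}
The quantity $\Gamma$ is a sum of two Jensen gaps on $[v,u]$, where $-\phi''\ge c/u$. Thus $\Gamma\ge cp\bar p\,w^2/u\ge pw^2/u$, and
\begin{equation}\label{eq:Q}
 Q:=\E\frac{w^2}u\le\frac{2h_pK\theta\delta}{p}\le4L^3\theta\delta=\frac{4L^3\delta^2}\mu.
\end{equation}

\emph{Step 3: a lower bound for a second moment.}
Since $\log(u/v)\ge cw/u$, we have pointwise
\[
 cw+\phi(u)-\phi(v)=w\log\frac1u+cw-v\log\frac uv\le w\log\frac1u+\frac{cw^2}u.
\]
By \eqref{eq:tight}, the left side has mean at least $(2c-4h_pK)\delta\ge2\delta$. By \eqref{eq:Q}, $cQ\le4c\delta/L\le\delta$. It follows that $\E[w\log(1/u)]\ge\delta$. Cauchy--Schwarz and \eqref{eq:Q} give
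\begin{equation}\label{eq:Vlower}
 \E[u\log^2u]\ge\frac{\delta^2}Q\ge\frac\mu{4L^3}.
\end{equation}

\emph{Step 4: an upper bound for the same moment.}
Put $R=2L^3$. If $u\ge2^{-R}$, then $u\log^2u\le R\phi(u)$. Otherwise $u\log^2u\le R^22^{-R}\le R^2p\mu$, because $t(A)\le L^3$. Since $E(A_1)\le2E(A)\le4pL^3\mu$, we obtain
\[
 \E[u\log^2u]\le12pL^6\mu.
\]
This contradicts \eqref{eq:Vlower} as soon as $48pL^9<1$.
\end{proof}

\section{Completion, equality, and consequences}\label{sec:completion}

\subsection{Optimality below the threshold}
Taking $k=t(A)$ in Proposition~\ref{prop:profile}, and using \eqref{eq:subcube}, proves \eqref{eq:sets} and its equality statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $A_j$ be the $2^k$ fibres of $F$, possibly empty, and put $x_j=2^k\mu(A_j)$. Then $\sum_j(x_j-1)=0$. Define
\[
 \eta(x)=x\log x-c(x-1),\qquad r(x)=\min\{c(x-1)^2,\ kx-c(x-1)\}.
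\]
We have $H(F(X))=k-2^{-k}\sum_j\eta(x_j)$. Proposition~\ref{prop:profile} and the bound $E(A_j)\ge0$ combine to give
\[
 2^kE(A_j)\ge h_p\bigl[kx_j-c(x_j-1)-r(x_j)\bigr].
\]
By \eqref{eq:fibres},
\[
 I(F(X);Y)\le k(1-h_p)-2^{-k}\sum_j\bigl[\eta(x_j)-h_pr(x_j)\bigr].
\]
Taylor's formula gives $\eta(x)\ge c(x-1)^2/(2\max\{1,x\})$. So $\eta(x)\ge c(x-1)^2/4$ for $x\le2$, and $\eta(x)\ge x/8$ for $x>2$. For small $p$ we have $kh_p<1/8$, and each bracket is then positive unless $x_j=1$, where it vanishes. This proves \eqref{eq:main}.

Equality forces $x_j=1$ and equality in Proposition~\ref{prop:profile} for every $j$. Each fibre is then a subcube of codimension $k$. The converse follows from \eqref{eq:fibres} and \eqref{eq:subcube}.
\end{proof}

\begin{corollary}\label{cor}
Let $0<p\le p_0$.
\begin{enumerate}
\item[(a)] If every nonempty fibre of a function $F$ has measure at least $2^{-\kappa}$, then $I(F(X);Y)\le(1-h_p)H(F(X))$.
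\item[(b)] Let $0\le k\le\min\{n,\kappa\}$ be an integer. If an arbitrary channel input has min-entropy at least $n-k$, then the output has entropy at least $n-k+kh_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), sum \eqref{eq:sets} over the fibres. For (b), the input law is a mixture of uniform laws on sets of size $2^{n-k}$. Apply \eqref{eq:output}, \eqref{eq:sets} and the concavity of entropy.
\end{proof}

\subsection{Failure above the threshold}
The construction merges the cells of a projection that lie over one Hamming ball, and splits their union again using fresh coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and of the last claim of Theorem~\ref{thm:sets}]
Failure of \eqref{eq:main} passes from $k$ to $k+1$, so take $k=\lceil L(\log L+2\log\log L)\rceil$. Let $\mathcal S\subseteq\{0,1\}^k$ be the ball of radius one about the origin, with its points labelled $0,\dots,k$. Write $X=(X',X'')\in\{0,1\}^k\times\{0,1\}^N$, and split $Y$ in the same way. Put
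\[
 J=\Bigl\lfloor(k+1)\sum_{i=1}^N2^{-i}X_i''\Bigr\rfloor.
\]
Let $F(X)=X'$ if $X'\notin\mathcal S$, and let $F(X)$ be the point of $\mathcal S$ labelled $J$ otherwise. The variables $F(X)$ and $X'$ agree once $\mathcal S$ is collapsed to a point. The chain rule therefore gives
\begin{equation}\label{eq:advantage}
 I(F(X);Y)-k(1-h_p)=\mu(\mathcal S)\bigl[I(J;Y'')-I(X';Y'\mid X'\in\mathcal S)\bigr].
\end{equation}

Condition on $X'\in\mathcal S$. If $Y'$ has weight two, then two points of $\mathcal S$ share the largest posterior probability, and the posterior entropy is at least one. Hence
\begin{equation}\label{eq:star}
 H(X'\mid Y',X'\in\mathcal S)\ge\frac k{k+1}(k-1)p\bar p^{\,k-1}\ge(k-2)p(1-kp).
\end{equation}

Next read the bits of $X''$ in order until $J$ is determined, and let $\tau$ be the number read. The function $J$ is monotone in lexicographic order and has at most $k$ jumps. Thus $\Pp(\tau>i)\le\min\{1,k2^{-i}\}$, and $\E\tau\le\log k+3$. By the chain rule,
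\[
 H(J\mid Y'')\le H(X_1'',\dots,X_\tau''\mid Y'')=h_p\,\E\tau\le h_p(\log k+3).
\]
Also $H(J)\to\log(k+1)$ as $N\to\infty$. So \eqref{eq:advantage} is positive for large $N$, provided that
\begin{equation}\label{eq:criterion}
 (k-2)p(1-kp)>h_p(\log k+3).
\end{equation}
After division by $pL$, the left side is $\log L+2\log\log L+o(1)$ and the right side is $\log L+\log\log L+O(1)$. Hence \eqref{eq:criterion} holds for small $p$.

Finally, \eqref{eq:output} gives $E(\mathcal S)/\mu(\mathcal S)=kh_p-H(X'\mid Y',X'\in\mathcal S)$. By \eqref{eq:star} and \eqref{eq:criterion}, this is less than $h_p(k-\log(k+1))=h_p\,t(\mathcal S)$. So $\mathcal S$ violates \eqref{eq:sets}, and $t(\mathcal S)\le k-1$.
\end{proof}

\subsection{Seven bits at high noise}
For a function $F$ on the cube, put $W(F)=\sum_i\E\bigl(\E[(-1)^{X_i}\mid F(X)]\bigr)^2$.

\begin{lemma}[A quantizer with 128 cells]\label{lem:NR}
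Some function $F$ on $\{0,1\}^{14}$ takes $128$ values and has $W(F)>7$.
\end{lemma}

The construction is given in Appendix~\ref{app:NR}.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Given $F(X)=j$, the density of $Y$ with respect to the uniform law is
\[
 1+\rho\sum_i(-1)^{y_i}\,\E[(-1)^{X_i}\mid F(X)=j]+O(\rho^2).
\]
Hence $I(F(X);Y)=\frac c2W(F)\rho^2+O(\rho^3)$ for fixed $F$, while $1-h_p=\frac c2\rho^2+O(\rho^4)$. Apply Lemma~\ref{lem:NR}.
\end{proof}

\subsection{Orders above one half}
Fix $1/2<\alpha<1$. In this subsection the constants in $\lesssim$ and $\gtrsim$ depend only on $\alpha$. Put
\[
 \phi_\alpha(x)=x^\alpha-x,\qquad E_\alpha(A)=\E\phi_\alpha(T_\rho\one_A),\qquad
 b=\frac{p^\alpha+\bar p^\alpha-1}2\le p^\alpha.
\]
Define $\Gamma_\alpha$ by \eqref{eq:Gamma} with $\phi_\alpha$ in place of $\phi$. The next lemma is proved in Appendix~\ref{app:power}.

\begin{lemma}[Two-point inequality for powers]\label{lem:power}
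For $p\le1/4$, $0\le v\le u\le1$ and $w=u-v$,
\[
 (1-\alpha)w+\phi_\alpha(u)-\phi_\alpha(v)\lesssim
 \sqrt{\Gamma_\alpha\,\phi_\alpha(v)/p}
 +p^{-\alpha}\,\Gamma_\alpha^{\alpha}\bigl(\phi_\alpha(v)+\Gamma_\alpha\bigr)^{1-\alpha}.
\]
\end{lemma}

We use the theorem of Durcik, Ivanisvili, Roos and Xie \cite[Section 2.1]{DIRX} that every set satisfies $\E[\one_{A^c}\sqrt{d_A}]\ge\mathcal B(1-\mu(A))$. Here $\mathcal B\ge0$ on $[0,1]$, and
\[
 \mathcal B(x)=\begin{cases}
 \frac23x(1-x)\bigl(2^{5/2}-3+4(3-2^{3/2})x\bigr),&\frac14\le x\le\frac12,\\[2pt]
 \mathcal I\bigl(\frac{32}{29}(1-x)\bigr)\big/\bigl(2\mathcal I(\frac{16}{29})\bigr),&\frac12\le x\le1,
 \end{cases}
\]
where $\mathcal I$ is the Gaussian isoperimetric profile. We have $\mathcal B(1/2)=1/2$. The left derivative there is $\frac23(3-2\sqrt2)<1/8$. The right derivative is at least $\frac{16}{29}\cdot2\pi\cdot\frac3{58}>1/8$, because $\mathcal I\le1/\sqrt{2\pi}$ and $-\mathcal I'(x)\ge\sqrt{2\pi}\,(x-\frac12)$ for $x\ge\frac12$. So, for a large absolute constant $C_0$, the parabola
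\[
 P(\mu)=1-\tfrac14\bigl(\mu-\tfrac12\bigr)-C_0\bigl(\mu-\tfrac12\bigr)^2
\]
satisfies $P(\mu)<2\mathcal B(1-\mu)$ for all $\mu\ne1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Half-cubes have $E_\alpha=b=bP(1/2)$. We show that, for small $p$, every other set satisfies $E_\alpha(A)>bP(\mu(A))$. At measure $1/2$ this is the theorem.

For a fixed set $A$ other than a half-cube,
\begin{equation}\label{eq:limit}
 \lim_{p\to0}\frac{E_\alpha(A)}b=2\,\E[\one_{A^c}d_A^\alpha]>P(\mu(A)).
\end{equation}
For $\mu(A)\ne1/2$ this follows from the choice of $P$. If $\mu(A)=1/2$ and $d_A(y)\ge2$ for some $y\notin A$, strictness comes from $\alpha>1/2$. If there is no such $y$, it comes from $\Delta(A)>0$.

Now fix a small $p$ and take a counterexample of least dimension $n$. As in Proposition~\ref{prop:profile}, we may assume that it is increasing and depends on every coordinate. Split along any coordinate, and let the sections have measures $\mu\pm\delta$. The argument of Step 2 gives
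\[
 \E\Gamma_\alpha\lesssim b\delta^2,\qquad
 E_\alpha(A_0)-E_\alpha(A_1)\lesssim b\delta,\qquad
 E_\alpha(A_0)+\E\Gamma_\alpha\le2E_\alpha(A)\lesssim b.
\]
For small $p$, the left side of Lemma~\ref{lem:power} therefore has mean at least $(1-\alpha)\delta$. H\"older's inequality on the right side yields
\[
 \delta\lesssim p^{\alpha-1/2}\delta+\delta^{2\alpha}.
\]
Since $\alpha>1/2$ and $\delta>0$, this forces $\delta\gtrsim1$ for small $p$. The numbers $\delta$ for the $n$ coordinates are the absolute values of the level-one Fourier coefficients of $\one_A$, so Parseval's identity gives $n\lesssim1$. Only finitely many sets remain, and \eqref{eq:limit} excludes all of them once $p$ is small enough.
\end{proof}

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:expansion}}\label{app:expansion}
We induct on $n$. The cases $n=0$ and $A=\emptyset$ are trivial. Since $\phi(\bar pw)+\phi(pw)-\phi(w)=h_pw$,
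\[
 \Gamma=h_pw-m(pw,v)+\bigl[m(w,v)-m(\bar pw,v)\bigr]\ge h_pw-m(pw,v).
\]
We have $\sum_yw(y)=|D|$. Put $s=\min\{|A_0|,|D|\}$. By \eqref{eq:recursions}--\eqref{eq:Gamma}, it suffices to prove
\begin{equation}\label{eq:goal}
 \sum_ym(pw(y),v(y))\le p\Theta+\tfrac23ps.
\end{equation}
If $s=0$, the left side vanishes, so assume $s\ge1$. The noise flips at least one coordinate with probability at most $np$, and at least two with probability at most $n^2p^2$.

Let $D'$ be the set of points of $D$ that are adjacent to $A_0$. Then $|D'|\le ns$. For $y\in D'$ put $d=d_{A_0}(y)\ge1$. We have $w\le1$ and $v\le pd+n^2p^2$. Since $\partial_bm(1,b)\le1$ for $b\ge1$,
\[
 m(pw,v)\le p\,m(1,d+n^2p)\le p\,m(1,d)+n^2p^2.
\]
So $D'$ contributes at most $p\Theta+n^3p^2s$ to the left side of \eqref{eq:goal}.

Every point outside $D'$ is of one of two types: (a) it is at distance at least two from $A_0$; (b) it lies outside $D$ and within distance one of $A_0$.
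\begin{itemize}
\item Suppose $s=|A_0|$. The sum of $v$ over the points of type (a) is at most $n^2p^2s$. There are at most $ns$ points of type (b), and each has $pw\le np^2$.
\item Suppose $s=|D|$. The sum of $pw$ over all points outside $D$ is at most $np^2s$. Each point of $D\setminus D'$ has $v\le n^2p^2$.
\end{itemize}
In both cases $\sum_{y\notin D'}\min\{pw,v\}\le2n^2p^2s$. Because $A_0$ and $D$ are nonempty, $\min\{pw,v\}\ge p^n$ everywhere. Also $pw+v\le1$. So \eqref{eq:m} gives $m(pw,v)\le(2+nL)\min\{pw,v\}$.

The total error is therefore at most
\[
 n^3p^2s+2n^2p^2s(2+nL)\le7n^3Lp^2s\le\tfrac23ps,
\]
which proves \eqref{eq:goal}. \qed

\section{Proof of Lemma~\ref{lem:NR}}\label{app:NR}
Let $\mathcal N\subseteq\{0,1\}^{15}$ be the punctured Nordstrom--Robinson code \cite[Chapter 2, \S8]{MS}. It has $256$ words, has minimum distance five, and is closed under complementation. We first recall the standard consequence of its meeting the Johnson bound.

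The codewords at distance three from a point $z$ differ from $z$ on pairwise disjoint triples, so there are at most five of them. If $z$ is at distance two from a codeword, the triples also avoid the two differing positions, so there are at most four. If $z$ is within distance one of the code, there are none. There are $256\cdot105$ points at distance two from the code, and $256\cdot7$ points at larger distance. Since $\binom{15}3=4\cdot105+5\cdot7$, double counting shows that the bounds four and five are always attained.

Let $\mathcal C=\{x\in\{0,1\}^{14}:(x,0)\in\mathcal N\}$, which has $128$ elements. We define $F:\{0,1\}^{14}\to\mathcal C$. Map each ball of radius two about a word of $\mathcal C$ to its center. This leaves $128\cdot22$ points $x$, of three kinds.
\begin{enumerate}
\item The point $(x,0)$ is at distance at least three from $\mathcal N$. One of its five triples avoids $\{1,2,3,15\}$. Flip that triple to obtain $F(x)$.
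\item The point $(x,0)$ is at distance two from a codeword, which must end in $1$. Its four triples avoid position $15$, and one of them also avoids $\{1,2,3\}$. Flip that triple.
\item The point $(x,1)$ belongs to $\mathcal N$. There are $128$ such $x$. Flip position $4$, which gives a point of the second kind, and then proceed as in that case. Four positions are flipped in total, none of them in $\{1,2,3\}$.
\end{enumerate}
Put $\varepsilon_i=\Pp(F(X)_i\ne X_i)$. Each ball of radius two contains $14$ points that differ from its center in position $i$. Hence
\[
 \varepsilon_1=\varepsilon_2=\varepsilon_3=\frac{14}{128},\qquad
 \sum_{i=4}^{14}\varepsilon_i=\frac{11\cdot14+21\cdot3+4}{128}=\frac{221}{128}.
\]
Two applications of Cauchy--Schwarz give
\[
 W(F)\ge\sum_i(1-2\varepsilon_i)^2
 \ge3\Bigl(\frac{25}{32}\Bigr)^2+\frac1{11}\Bigl(\frac{483}{64}\Bigr)^2
 =7+\frac{397}{45056}.
\]
This proves the lemma. \qed

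\section{Proof of Lemma~\ref{lem:power}}\label{app:power}
We may assume $u>0$. The left side equals $V=\alpha\int_v^u(x^{\alpha-1}-1)\,dx$.

Suppose $v\ge u/2$. Then $0\le V\le w\phi_\alpha(v)/v$, so $V^2\le w^2v^{\alpha-2}\phi_\alpha(v)$. Bounding the second derivative on $[v,u]$ gives $\Gamma_\alpha\ge\alpha(1-\alpha)p\bar p\,u^{\alpha-2}w^2$. Therefore $V^2\lesssim\Gamma_\alpha\phi_\alpha(v)/p$.

Suppose $v<u/2$, and put $z=v+pw$. Since $z\le\frac56(u-pw)$,
\[
 \Gamma_\alpha=\alpha\int_0^{pw}\bigl[(v+x)^{\alpha-1}-(u-x)^{\alpha-1}\bigr]dx\gtrsim pw\,z^{\alpha-1}.
\]
If $v\le pw$, this gives $\Gamma_\alpha\gtrsim z^\alpha$. If $v>pw$, then $\phi_\alpha(v)\gtrsim v^\alpha\gtrsim z^\alpha$, because $v<1/2$. In either case
\[
 \Gamma_\alpha^\alpha\bigl(\phi_\alpha(v)+\Gamma_\alpha\bigr)^{1-\alpha}\gtrsim(pw)^\alpha\gtrsim p^\alpha u^\alpha\ge p^\alpha V.
\]
This proves the lemma. \qed

\end{document}
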